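\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}{\mathrel{\mathop:}=}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bisimilarity is a complete orbit equivalence relation]
{Bisimilarity on countably branching Markov processes is a complete
orbit equivalence relation}
\author{Claude}
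\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity, under Borel reducibility, of bisimilarity on
countably branching Markov decision processes over standard Borel spaces,
presented as \emph{nondeterministic labelled Markov processes} (NLMP) with
Borel transition relations.

We show that every orbit equivalence relation of a Polish group reduces to
bisimilarity on a single process, which has one label and stops after three
steps. Conversely, bisimilarity on any process of this class, terminating or
not, reduces to an orbit equivalence relation.

The number three is optimal: two steps suffice to exceed isomorphism of
countable structures, but not to reach equality of sequences modulo $c_0$.
Continuous distributions are also necessary, since bisimilarity is
classifiable by countable structures when all transitions are discrete.
\end{abstract}

\maketitle

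\section{Introduction}

This paper locates the problem of comparing the behavior of Markov decision
processes over uncountable spaces among the classification problems studied in
descriptive set theory.

The processes in question involve both choice and chance. Given a state and an
action, a scheduler picks a (sub)probability measure from a menu, and the next
state is drawn from that measure. We use the formalism of
\emph{nondeterministic labelled Markov processes} (NLMP) of D'Argenio,
S\'anchez Terraf, and Wolovick \cite{DSW}. We call an NLMP over a standard
Borel space \emph{uniform} if its menus are countable and can be enumerated by
Borel functions. No restriction is placed on the measures themselves.

Two states behave alike, or are \emph{bisimilar}, if each choice available at
one of them can be matched at the other by a choice that gives the same
probabilities to future behaviors. This notion goes back to Larsen and Skou
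\cite{LS}. When menus are finite, a countable modal logic characterizes it
\cite{DEP,DSW}, so a single real number is a complete invariant. When they are
countably infinite, S\'anchez Terraf \cite{ST} showed that bisimilarity need
not be Borel.

Moroni and S\'anchez Terraf \cite{MST} studied this relation by means of Borel
reducibility. They proved that it is analytic for uniform processes with
finitely supported measures. For uniform processes without probabilities, they
proved that it is classifiable by countable structures, that it is Borel on
states of bounded rank, and that $E_0$ reduces to it at rank $\omega+2$. They
asked for stronger lower bounds, and whether the upper bounds extend to larger
classes of processes.

We obtain matching bounds for the class of all uniform processes. The relevant
benchmark is given by the \emph{orbit equivalence relations}, those induced by
Borel actions of Polish groups. There is a greatest one under Borel
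reducibility, and any relation bireducible with it is called a \emph{complete
orbit equivalence relation}. Examples are isometry of Polish metric spaces
\cite{GK,Cl}, isomorphism of separable C*-algebras \cite{Sa}, and homeomorphism
of compact metric spaces \cite{Zi}. Our main result is the lower bound. A state
has \emph{rank} at most $k$ if it can perform at most $k$ steps.

\begin{theorem}[Theorem~\ref{thm:hard}]\label{i:hard}
There is a uniform NLMP $\mathbb{U}$, with one label and all states of rank at
most $3$, such that every orbit equivalence relation is Borel reducible to
bisimilarity on $\mathbb{U}$.
\end{theorem}

The process $\mathbb{U}$ draws a probability law on $[0,1]^\N$, and then draws
a sequence from that law. Finally the scheduler selects a term $r$ of the
sequence, and the last step succeeds with probability $r$. No uniform process
is more complicated than this one:

\begin{theorem}[Theorem~\ref{thm:upper}]\label{i:upper}
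Bisimilarity on any uniform NLMP is Borel reducible to an orbit equivalence
relation.
\end{theorem}

\begin{corollary}[Corollary~\ref{cor:complete}]
Bisimilarity on $\mathbb{U}$ is a complete orbit equivalence relation. Every
uniform NLMP admits a Borel map into $\mathbb{U}$ that preserves and reflects
bisimilarity.
\end{corollary}

Thus the hierarchy of ranks collapses at $3$. We show that it does not collapse
earlier.

\begin{theorem}[Theorem~\ref{thm:two}]\label{i:two}
Equality modulo $c_0$ is not Borel reducible to bisimilarity on the states of
rank at most $2$ of any uniform NLMP. On those states of $\mathbb{U}$,
bisimilarity lies strictly between isomorphism of countable graphs and the
complete orbit equivalence relation.
\end{theorem}

Continuous distributions are indispensable for these lower bounds. The next
result answers the first question in \cite[Sect.~6]{MST}.

\begin{theorem}[Theorem~\ref{thm:discrete}]\label{i:discrete}
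Bisimilarity on a uniform NLMP whose measures are countably supported is
classifiable by countable structures.
\end{theorem}

The paper is organized as follows. Section~\ref{sec:metric} contains the
combinatorial core of Theorem~\ref{i:hard} and involves no probability. We
encode a Polish metric space by a countable structure together with a subset
that is only determined up to a summable error. The construction combines
Elliott's approximate intertwinings \cite{El} with a variant of the rooted
$2$-trees of Guba and Sapir \cite{GS}. Section~\ref{sec:prelim} reviews NLMPs
and couplings. In Section~\ref{sec:three} we use one random step to forget the
summable error and another to forget the enumeration of the structure, which
proves Theorem~\ref{i:hard}.

Section~\ref{sec:upper} proves Theorem~\ref{i:upper} through a
measure-theoretic form of the $\omega$-expansions used in \cite{MST}.
Section~\ref{sec:two} proves Theorem~\ref{i:two}, using Kalton's interlacing
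argument \cite{Ka}. Section~\ref{sec:discrete} proves Theorem~\ref{i:discrete}
and shows that without uniformity bisimilarity need not even be analytic.
Section~\ref{sec:conclusion} lists some questions.

\section{\texorpdfstring{Metric spaces and weighted structures on $\N$}
{Metric spaces and weighted structures on N}}\label{sec:metric}

For equivalence relations $E$ and $F$ on standard Borel spaces, $E\leq_B F$
means that some Borel map $f$ satisfies
$x\mathrel{E}y\iff f(x)\mathrel{F}f(y)$. We refer to \cite{Ke,Gao} for
descriptive set theory.

If $d$ is a metric on $\N$, let $X_d$ be the completion of $(\N,d)$. Write
$d\cong_i d'$ if $X_d$ and $X_{d'}$ are isometric.

\begin{theorem}[Gao--Kechris \cite{GK}, Clemens \cite{Cl}]\label{thm:GK}
Every orbit equivalence relation is Borel reducible to $\cong_i$.
\end{theorem}

We will reduce $\cong_i$ to the following relation.

\begin{definition}
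Fix a countable relational language containing unary symbols $W_q$, for
$0\leq q\in\Q$. A \emph{weighted structure} is a structure $M$ on $\N$ in which
the sets $W_q$ partition $\N$. We write $w(i)=q$ if $i\in W_q$. A \emph{marked
structure} is a pair $\bM=(M,O)$, where $M$ is weighted and $O\subseteq\N$.

A \emph{near-isomorphism} from $(M,O)$ to $(M',O')$ is an isomorphism
$g:M\to M'$ such that
\[
  \sum\{w(i)\mid i\in O\sd g^{-1}[O']\}<\infty .
\]
We write $\bM\approx\bM'$ if there is one.
\end{definition}

Isomorphisms preserve weights, so $\approx$ is an equivalence relation on the
standard Borel space of marked structures.

\subsection{Rays of finite metric spaces}

A map is \emph{short} if it is $1$-Lipschitz. An \emph{object} is a metric
space with rational distances on some set $\{0,\dots,n\}$, and an \emph{arrow}
is a short map between objects. There are countably many of each. For maps
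$f,g$ from a finite set into a metric space, $\dist(f,g)$ is the maximum of the
distances between $f(a)$ and $g(a)$. We will constantly use that
$\dist(hfk,hgk)\leq\dist(f,g)$ when $h$ is short.

A \emph{labelled graph} is a countable directed multigraph in which each vertex
$v$ carries an object $A_v$ and each edge from $u$ to $v$ carries an arrow
$A_u\to A_v$. Paths are finite and directed, and $f_p$ is the composition of
the arrows along the path $p$. A \emph{ray} is a labelled graph of the form
$x_0\to x_1\to x_2\to\cdots$.

Let $d$ be a metric on $\N$. For $i\neq j$, let $d_n(i,j)$ be the least
multiple of $2^{-n}$ that is strictly greater than $d(i,j)$, and let
$d_n(i,i)=0$. Each $d_n$ is a metric, and
$d\leq d_{n+1}\leq d_n\leq d+2^{-n}$. We denote by $x^d$ the ray whose objects
are $A_n^d\defi(\{0,\dots,n\},d_n)$ and whose arrows are the inclusions. The
inclusion $\iota_n^d:A^d_n\to X_d$ strictly decreases all nonzero distances.

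\begin{definition}
Two rays are \emph{adjacent} if they can be cut into consecutive nonempty paths
$p_0,p_1,\dots$ and $q_0,q_1,\dots$, respectively, so that $f_{p_k}$ and
$f_{q_k}$ have the same domain and codomain, and
$\sum_k\dist(f_{p_k},f_{q_k})<\infty$.
\end{definition}

The next lemma is an approximate intertwining in the style of \cite{El}.

\begin{lemma}\label{lem:zigzag}
If $d\cong_i d'$, then some ray is adjacent to both $x^d$ and $x^{d'}$.
\end{lemma}
\begin{proof}
Identify $X_d$ with $X_{d'}$. Write $A_n,\iota_n$ for the data of $d$, and
$A'_m,\iota'_m$ for those of $d'$.

Given $n$ and $\eps>0$, for all large $m$ there is an arrow $f:A_n\to A'_m$
with $\dist(\iota'_mf,\iota_n)\leq\eps$. Indeed, choose $f(i)$ in the dense set
$(\N,d')$ within $\eps$ of $\iota_n(i)$, and so close to it that
$d'(f(i),f(j))<d_n(i,j)$ for $i\neq j$. Since $d'_m\to d'$, the map $f$ is
short into $A'_m$ for large $m$. The same holds with $d$ and $d'$ exchanged.

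Hence we can choose $0=n_0<n_1<\cdots$, $0=m_0<m_1<\cdots$, and a ray
\[
  A_{n_0}\xrightarrow{f_0}A'_{m_1}\xrightarrow{g_1}A_{n_1}
  \xrightarrow{f_1}A'_{m_2}\xrightarrow{g_2}\cdots
\]
with $\dist(\iota'_{m_{k+1}}f_k,\iota_{n_k})\leq2^{-k}$ and
$\dist(\iota_{n_k}g_k,\iota'_{m_k})\leq2^{-k}$. Using $d_n\leq d+2^{-n}$ and
its analogue for $d'$, we see that $g_{k+1}f_k$ and $f_kg_k$ are within
$3\cdot2^{-k}$ of the corresponding inclusions. The cut
$(f_0,g_1),(f_1,g_2),\dots$ shows that this ray is adjacent to $x^d$. Since
$A_0=A'_0$, the cut $(f_0),(g_1,f_1),(g_2,f_2),\dots$ shows that it is adjacent
to $x^{d'}$.
\end{proof}

\subsection{Complexes built on a ray}

We now enlarge a ray by freely adding every possible way of replacing a path by
another one. The result is a version of the rooted $2$-trees of \cite{GS}, with
an infinite root, weights, and repeated cells. The idea of measuring a diagram
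by the set of cells that it occupies in such a tree is due to Arzhantseva,
Guba, and Sapir \cite{AGS}.

\begin{definition}
A \emph{complex} is a labelled graph together with a countable set of
\emph{cells}. Each cell $c$ has two \emph{sides} $\partial_0c$ and
$\partial_1c$, which are nonempty paths with a common source and a common
target. Its \emph{weight} is
$w(c)\defi\dist(f_{\partial_0c},f_{\partial_1c})$.

A \emph{type} over a complex is a triple $(p,\mathbf{f},j)$, where $p$ is a
nonempty path, say from $u$ to $v$; $\mathbf{f}$ is a nonempty finite sequence
of composable arrows leading from $A_u$ to $A_v$; and $j\in\{0,1\}$. To
\emph{attach a cell} of this type is to add
\begin{itemize}
\item a path $q$ from $u$ to $v$, labelled by $\mathbf{f}$, whose edges and
  interior vertices are new, and
\item a new cell $c$ with $\partial_jc=p$ and $\partial_{1-j}c=q$.
\end{itemize}
We call $p$ the \emph{inner} side of $c$, $q$ its \emph{outer} side, and
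$o(c)\defi j$ its \emph{orientation}.

A complex $K$ is \emph{built on} the ray $x$ \emph{with orientation} $o$ if it
results from $x$ by attaching a finite or infinite sequence of cells, with
orientations given by $o$. It is \emph{saturated} if, moreover, each type over
$K$ is the type of infinitely many of its cells.
\end{definition}

The orientation is not part of the complex, and one complex may be built on
many different rays. If $K$ is built on $x$, the following facts hold by
induction on the sequence of attachments.
\begin{enumerate}
\item[(B1)] The edges of $x$ lie on no outer side. Every other edge lies on the
  outer side of exactly one cell.
\item[(B2)] $K$ has no directed cycles, and from every vertex there is a path
  to $x$.
\end{enumerate}

\begin{lemma}\label{lem:unique}
Any two saturated complexes built on the same ray are isomorphic by a map that
preserves orientations.
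\end{lemma}
\begin{proof}
We go back and forth, starting from the identity on the ray. At each stage we
have an orientation-preserving isomorphism between two subcomplexes, each
obtained from the ray by finitely many of the given attachments. Let $c$ be the
earliest cell missing from the domain. Its inner side is in the domain, so its
type can be transported to the other complex. By saturation, the transported
type is that of a cell $c'$ missing from the range. The edges and interior
vertices of the outer sides of $c$ and $c'$ are missing as well, since they are
introduced only by these cells. So we can extend the map by sending $c$ to
$c'$. The back step is symmetric.
\end{proof}

The usual bookkeeping produces a saturated complex $K(x)$ on any ray $x$. It
can be carried out by an algorithm with oracle $x$, which numbers the vertices,
edges, and cells by the natural numbers. We regard $K(x)$ as a weighted
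structure. It has unary predicates for the three sorts and for the labels,
binary ones for the source and target of an edge, and relations
``$\partial_jc=(e_1,\dots,e_k)$'' for all $j$ and $k$. Cells have the weights
defined above, and vertices and edges have weight $0$. Put
\[
  \bK(x)\defi\bigl(K(x),\{c\mid o(c)=1\}\bigr).
\]
Then $d\mapsto\bK(x^d)$ is a Borel map into the marked structures of a fixed
countable language.

\begin{lemma}\label{lem:adjacent}
If $x$ and $z$ are adjacent, then $\bK(x)\approx\bK(z)$.
\end{lemma}
\begin{proof}
Let $(p_k)$ and $(q_k)$ witness adjacency. Take disjoint copies of $x$ and $z$,
identify the endpoints of each $p_k$ with those of $q_k$, and add cells $c_k$
with $\partial_0c_k=p_k$ and $\partial_1c_k=q_k$. This complex is built on $x$
with constant orientation $0$, and on $z$ with constant orientation $1$.

Attach further cells until each type over the resulting complex $K$ is realized
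by infinitely many of them. Each inner side is a finite path, so these
attachments can be interleaved with those of the $c_k$ in a single sequence.
Thus $K$ is a saturated complex built on $x$, and also one built on $z$. The
two orientations differ exactly on the cells $c_k$, and
$\sum_kw(c_k)<\infty$. Now apply Lemma~\ref{lem:unique} twice.
\end{proof}

\subsection{Recovering the metric space}

Write $u\preceq v$ if there is a path, possibly empty, from $u$ to $v$. For a
vertex $u$ of a complex, let
\[
  \eps(u)\defi\sum\{w(c)\mid u\preceq\text{the source of }c\}.
\]
Note that $u\preceq v$ implies $\eps(v)\leq\eps(u)$.

\begin{lemma}\label{lem:defect}
Let $K$ be built on $x=x^d$. There are short maps $\phi_v:A_v\to X_d$, with
$\phi_{x_n}=\iota^d_n$, such that every path $p$ from $u$ to $v$ satisfies
\[
  \dist(\phi_u,\phi_vf_p)\leq\eps(u).
\]
If the total weight of $K$ is finite, then $\eps(x_n)\to0$.
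\end{lemma}
\begin{proof}
Call the left-hand side the \emph{defect} of $p$. Let $K_j$ be the complex
obtained after $j$ attachments, and let $\eps_j(u)$ be the part of the sum
$\eps(u)$ contributed by the first $j$ cells. We define $\phi$ on $K_j$
recursively, so that every path in $K_j$ starting at $u$ has defect at most
$\eps_j(u)$. Paths in $K_0=x$ have defect $0$.

Let $c$ be the next cell, with inner side $r$, outer side $q$, and target $t$.
For an interior vertex $v$ of $q$, let $q_v$ be the part of $q$ from $v$ to
$t$, and put $\phi_v\defi\phi_tf_{q_v}$. Consider a path $p$ in $K_{j+1}$
starting at $u$. If it ends at a new vertex $v$, prolonging it by $q_v$ does
not change its defect. So we may assume that it ends in $K_j$.

Suppose that $u$ is new. Then $p$ consists of $q_u$ followed by a path $p'$
starting at $t$, and $p'$ lies in $K_j$ by (B2). The defect of $p$ is at most
that of $p'$, hence at most $\eps_j(t)\leq\eps_j(u)$.

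Suppose that $u$ is in $K_j$ but $p$ is not. Then $p$ traverses the whole of
$q$, and by (B2) it does so only once. Replacing $q$ by $r$ gives a path $p'$
in $K_j$ with $\dist(f_p,f_{p'})\leq w(c)$. The source of $c$ is reachable from
$u$, so the defect of $p$ is at most $\eps_j(u)+w(c)=\eps_{j+1}(u)$.

For the last assertion, the source of any given cell is $\preceq x_N$ for some
$N$. By (B2), that cell does not contribute to $\eps(x_n)$ when $n>N$.
\end{proof}

\begin{lemma}\label{lem:isometric}
If a complex of finite total weight is built both on a copy $x$ of $x^d$ and on
a copy $y$ of $x^{d'}$, then $d\cong_i d'$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:defect} gives maps $\phi_v:A_v\to X_d$ and
$\psi_v:A_v\to X_{d'}$, with the same function $\eps$ in both estimates.
Moreover $\eps(x_n)\to0$ and $\eps(y_m)\to0$.

Applying the estimate for $\phi$ to the paths in $y$, we see that
$\Phi(i)\defi\lim_m\phi_{y_m}(i)$ exists for every $i\in\N$. Since the
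$\phi_{y_m}$ are short and $d'_m\to d'$, this defines a short map
$\Phi:X_{d'}\to X_d$. Symmetrically we get a short map $\Psi:X_d\to X_{d'}$,
and
\[
  \dist(\Phi\psi_{y_m},\phi_{y_m})\leq\eps(y_m),\qquad
  \dist(\Psi\phi_{x_n},\psi_{x_n})\leq\eps(x_n).
\]
Given $n$, use (B2) to choose a path $p$ from $x_n$ to some $y_m$. Then
$\eps(y_m)\leq\eps(x_n)$, so consecutive terms of the list
\[
  \Phi\Psi\phi_{x_n},\quad \Phi\psi_{x_n},\quad \Phi\psi_{y_m}f_p,\quad
  \phi_{y_m}f_p,\quad \phi_{x_n}
\]
are within $\eps(x_n)$ of each other. Letting $n\to\infty$, we find that
$\Phi\Psi$ fixes every point of $\N$, so it is the identity of $X_d$. Likewise
$\Psi\Phi$ is the identity. Mutually inverse short maps are isometries.
\end{proof}

\begin{theorem}\label{thm:marked}
$d\cong_i d'\iff\bK(x^d)\approx\bK(x^{d'})$. Consequently,
${\cong_i}\leq_B{\approx}$.
\end{theorem}
\begin{proof}
$(\Rightarrow)$ This follows from Lemmas~\ref{lem:zigzag}
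and~\ref{lem:adjacent}.

$(\Leftarrow)$ Identify the two complexes through a near-isomorphism. We get
one complex $K$, built on a copy $x$ of $x^d$ with orientation $o$ and on a
copy $y$ of $x^{d'}$ with orientation $o'$, such that
$D\defi\{c\mid o(c)\neq o'(c)\}$ has finite total weight. Let $K_D$ consist of
$x$, $y$, the cells in $D$, and their sides.

Let $e$ be an edge of $K_D$ that is not on $x$, and let $c$ be the cell of $K$
whose $o$-outer side contains $e$. We claim that $c\in D$. Otherwise $e$ is
also on the $o'$-outer side of $c$, and so it is not on $y$. Hence $e$ lies on
a side of some $c'\in D$. That side is outer for one of the two orientations,
and (B1) for this orientation gives $c'=c$, a contradiction.

List $D$ in the order in which its cells are attached when $K$ is built on $x$.
By the claim, each edge of the inner side of a cell in this list is on $x$ or
was introduced by an earlier cell in the list. So we can attach just these
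cells to $x$, and by the claim again the result is all of $K_D$. Thus $K_D$ is
built on $x$. By symmetry it is built on $y$, and Lemma~\ref{lem:isometric}
applies.
\end{proof}

\section{Preliminaries on Markov processes}\label{sec:prelim}

Let $S$ be a standard Borel space. We write $\Delta(S)$ and $\Prob(S)$ for the
standard Borel spaces of subprobability and probability measures on $S$. If $E$
is a symmetric relation on $S$, then $\Sigma(E)$ is the $\sigma$-algebra of
Borel sets that are $E$-closed. The \emph{lifting} of $E$ is given by
\[
  \mu\mathrel{\bar E}\nu\iff\forall Q\in\Sigma(E)\ \ \mu(Q)=\nu(Q).
\]
We also put $\|\mu-\nu\|_E\defi\sup_{Q\in\Sigma(E)}|\mu(Q)-\nu(Q)|$. A
\emph{coupling} of $\mu,\nu\in\Prob(S)$ is a measure on $S\times S$ with
marginals $\mu$ and $\nu$. We need three classical facts.

\begin{itemize}
\item \emph{Invariant separation} \cite[Lemma~5.4.6]{Gao}. Let $E$ be an
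  analytic equivalence relation. If $B,C$ are analytic and no point of $B$ is
  related to a point of $C$, then some $Q\in\Sigma(E)$ contains $B$ and misses
  $C$.
\item \emph{Kellerer's duality} \cite[Thm.~2.14, Prop.~3.3]{Kel}. For analytic
  $A\subseteq S\times S$, the supremum of $\pi(A)$ over the couplings $\pi$ of
  $\mu$ and $\nu$ equals the infimum of $\mu(B)+\nu(C)$ over the Borel sets
  with $A\subseteq(B\times S)\cup(S\times C)$.
\item For analytic $A$, the sets $\{\pi\mid\pi(A)>r\}$, and hence also
  $\{\pi\mid\pi(A)=1\}$, are analytic \cite[29.26]{Ke}.
\end{itemize}

For Borel relations, the first two items below are known; see Jaffe \cite{Ja}
and Pratelli and Rigo \cite{PR}. The exhaustion argument appears in Tsirelson
\cite{Ts}.

\begin{lemma}\label{lem:coupling}
Let $E$ be an analytic equivalence relation on $S$ and $\mu,\nu\in\Prob(S)$.
\begin{enumerate}
\item\label{c:sup} The supremum of $\pi(E)$ over the couplings of $\mu$ and
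  $\nu$ is $1-\|\mu-\nu\|_E$.
\item\label{c:max} $\mu\mathrel{\bar E}\nu$ if and only if some coupling is
  concentrated on $E$.
\item\label{c:an} The relations $\bar E$ and $\|\mu-\nu\|_E<r$ are analytic.
\item\label{c:red} If $f$ is a Borel reduction of $E'$ to $E$, then the
  pushforward $f_*$ is a Borel reduction of $\bar{E'}$ to $\bar E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $|\mu(Q)-\nu(Q)|\leq1-\pi(E)$ for every coupling $\pi$ and
$Q\in\Sigma(E)$. If $E\subseteq(B\times S)\cup(S\times C)$, separation gives
$Q\in\Sigma(E)$ with $S\smallsetminus B\subseteq Q\subseteq C$. Then
$\mu(B)+\nu(C)\geq1-\mu(Q)+\nu(Q)$, and (\ref{c:sup}) follows by duality.

Suppose that $\mu\mathrel{\bar E}\nu$. By (\ref{c:sup}), there is a measure
concentrated on $E$, of mass at least $1/2$, whose marginals are dominated by
$\mu$ and $\nu$. These marginals agree on $\Sigma(E)$, so what remains of $\mu$
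and $\nu$ also does. Repeat the argument with the remainders, at least halving
their mass each time. The sum of the measures obtained is a coupling
concentrated on $E$. This proves (\ref{c:max}), whose other direction is clear.

Item (\ref{c:an}) follows from the first two. For (\ref{c:red}), separating the
images of a set and of its complement shows that $\Sigma(E')$ consists exactly
of the $f$-preimages of the sets in $\Sigma(E)$.
\end{proof}

\begin{definition}
Let $L$ be a nonempty countable set of labels. An \emph{NLMP} $\mathbb{S}$ over
$S$ assigns a Borel set $\mathsf{T}_a(s)\subseteq\Delta(S)$ to each $a\in L$
and $s\in S$, in such a way that
$\{s\mid\mathsf{T}_a(s)\cap B\neq\varnothing\}$ is Borel for each Borel
$B\subseteq\Delta(S)$. It is \emph{uniform} if each relation
$\{(s,\mu)\mid\mu\in\mathsf{T}_a(s)\}$ is Borel and each $\mathsf{T}_a(s)$ is
countable.

A \emph{(state) bisimulation} is a symmetric relation $R$ on $S$ such that,
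whenever $s\mathrel{R}t$ and $\mu\in\mathsf{T}_a(s)$, there is
$\nu\in\mathsf{T}_a(t)$ with $\mu\mathrel{\bar R}\nu$. \emph{Bisimilarity}
$\sim$ is the union of all bisimulations.
\end{definition}

By the Lusin--Novikov theorem, uniformity amounts to the existence of Borel
maps $\tau_{a,n}$, defined on the Borel set where $\mathsf{T}_a$ is nonempty,
with $\mathsf{T}_a(s)=\{\tau_{a,n}(s)\mid n\in\N\}$. So this notion includes
the uniform processes of \cite{MST}. We always assume that each measure is
listed infinitely often.

For an equivalence relation $E$, let $s\mathrel{\Gamma(E)}t$ mean that, for
every $a$, the sets $\mathsf{T}_a(s)$ and $\mathsf{T}_a(t)$ meet the same
$\bar E$-classes. The operator $\Gamma$ is monotone on equivalence relations. A
symmetric relation has the same closed sets as the equivalence relation it
generates, so $\sim$ is the greatest fixed point of $\Gamma$.

It is convenient to separate the mass of a transition from its shape. Let
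$I\defi L\times\N$ and fix a state $s_0$. For $i=(a,n)$, define the
\emph{color} $c_i(s)\defi(a,\tau_{a,n}(s)(S))$, or $c_i(s)\defi(a,-1)$ if
$\mathsf{T}_a(s)=\varnothing$. Let $\kappa_i(s)\in\Prob(S)$ be the
normalization of $\tau_{a,n}(s)$, or $\delta_{s_0}$ if the latter is zero or
undefined. These maps are Borel. Because of the infinite repetitions,
$s\mathrel{\Gamma(E)}t$ holds if and only if there is a permutation $\sigma$ of
$I$ such that
\begin{equation}\label{eq:perm}
  c_i(s)=c_{\sigma(i)}(t)\quad\text{and}\quad
  \kappa_i(s)\mathrel{\bar E}\kappa_{\sigma(i)}(t)\qquad\text{for all }i\in I.
\end{equation}

Finally, let $S^{\leq0}$ be the set of states without transitions, and let
$S^{\leq k+1}$ be the set of states all of whose transitions are concentrated
on $S^{\leq k}$. The elements of $S^{\leq k}$ are the states of \emph{rank at
most $k$}. By induction, these sets are Borel and $\sim$-closed.

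\section{Processes of rank three}\label{sec:three}

\subsection{Random countable sets}

Let $Y\defi[0,1]^\N$. Write $y\equiv_1y'$ if the sequences $y$ and $y'$ have
the same range; this is the relation usually denoted by $=^+$. Let $\equiv_2$
be its lifting to $\Prob(Y)$, and let $\equiv_3$ be the lifting of $\equiv_2$
to $\Prob(\Prob(Y))$. Both are analytic by Lemma~\ref{lem:coupling}. By the
same lemma, $\equiv_2$ is equality in distribution of random countable sets in
the sense of Tsirelson \cite{Ts}.

\begin{definition}
The uniform NLMP $\mathbb{U}$ has one label, the state space
$U\defi\{\bot\}\sqcup Y\sqcup\Prob(Y)\sqcup\Prob(\Prob(Y))$, and the
transitions
\[
  \mathsf{T}(\bot)=\varnothing,\qquad
  \mathsf{T}(y)=\{y(n)\,\delta_\bot\mid n\in\N\},\qquad
  \mathsf{T}(\mu)=\{\mu\}.
\]
Here $y\in Y$, and an element $\mu$ of either of the last two summands is read
as a measure on the preceding summand.
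\end{definition}

The four summands consist of the states of ranks exactly $0$, $1$, $2$, and
$3$, so they are $\sim$-closed. Since ${\sim}=\Gamma(\sim)$, the restrictions
of $\sim$ to the last three are $\equiv_1$, $\equiv_2$, and $\equiv_3$.

\subsection{Coding marked structures}

Add a binary symbol $\star$ to the language of weighted structures. The tuples
$(R,r_1,\dots,r_k)$, with $R$ a $k$-ary symbol and $r_j\in[0,1]$, form a
standard Borel space, which we identify with $[0,1]$. Let $\Fin$ be the set of
finite subsets of $\N$.

Let $\bM=(M,O)$ be a marked structure. Given $\ell,t\in[0,1]^\N$ and
$m\in[0,1]^{\Fin}$, put $Z\defi\{i\in O\mid t_i<w(i)\}$ and define the
\emph{code}
\begin{equation}\label{eq:code}
\begin{split}
  &\{(R,\ell_{i_1},\dots,\ell_{i_k})\mid M\vDash R(i_1,\dots,i_k)\}\\
  &\qquad\cup\ \{(\star,m_F,\ell_i)\mid F\in\Fin,\ i\in Z\sd F\}.
\end{split}
\end{equation}
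The first part is the diagram of $M$, written with the names $\ell_i$. The
second lists all finite modifications of $Z$, using the numbers $m_F$ as tags.
The code is a nonempty countable set, and we fix an enumeration of it that is
Borel in $(\bM,\ell,t,m)$.

Let $\mu_{\bM,\ell}\in\Prob(Y)$ be the law of this enumeration when $\ell$ is
fixed and all the $t_i$ and $m_F$ are independent and uniformly distributed.
The map $(\bM,\ell)\mapsto\mu_{\bM,\ell}$ is Borel.

\begin{lemma}\label{lem:code}
Let $\ell$ and $\ell'$ be injective. Then
$\mu_{\bM,\ell}\equiv_2\mu_{\bM',\ell'}$ if and only if $\ell=\ell'\circ g$ for
some near-isomorphism $g:\bM\to\bM'$.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Draw $(t,m)$ and put $t'\defi t\circ g^{-1}$. Then
\[
  F_0\defi g[Z]\sd Z'=g\bigl[\{i\in O\sd g^{-1}[O']\mid t_i<w(i)\}\bigr]
\]
is almost surely finite, by the Borel--Cantelli lemma. Define $m'$ by
$m'_{g[F]\sd F_0}\defi m_F$. The map $F\mapsto g[F]\sd F_0$ is a permutation of
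$\Fin$ that depends only on $t$, so $(t',m')$ has the same law as $(t,m)$.
Since $Z'\sd(g[F]\sd F_0)=g[Z\sd F]$, the two codes are equal almost surely.

$(\Rightarrow)$ By Lemma~\ref{lem:coupling}(\ref{c:max}) and disintegration, we
can realize $(t,m)$ and $(t',m')$ on one probability space so that the codes
are almost surely equal. In particular their first parts are equal. The
predicates $W_q$ show that $\ell$ and $\ell'$ have the same range, so
$g\defi(\ell')^{-1}\circ\ell$ is an isomorphism from $M$ to $M'$.

Almost surely $m'$ is injective. Looking at the tuples with tag
$m_\varnothing$, we then get $g[Z]\subseteq Z'\sd F$ for some finite $F$. As
$Z'\subseteq O'$, the set $Z\smallsetminus g^{-1}[O']$ is almost surely finite.
By the second Borel--Cantelli lemma, the numbers $\min(1,w(i))$, and hence the
numbers $w(i)$, are summable over $O\smallsetminus g^{-1}[O']$. The other half
of the symmetric difference is treated in the same way.
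\end{proof}

\begin{theorem}\label{thm:hard}
Every orbit equivalence relation is Borel reducible to $\equiv_3$, and hence to
bisimilarity on $\mathbb{U}$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:GK} and~\ref{thm:marked}, it suffices to reduce $\approx$
to $\equiv_3$. Let $\Theta(\bM)\in\Prob(\Prob(Y))$ be the law of
$\mu_{\bM,\ell}$ when the $\ell_i$ are independent and uniformly distributed.
The map $\Theta$ is Borel, and $\ell$ is almost surely injective.

If $g:\bM\to\bM'$ is a near-isomorphism, then $\ell\circ g^{-1}$ has the same
law as $\ell$. By Lemma~\ref{lem:code}, the law of
$(\mu_{\bM,\ell},\mu_{\bM',\ell\circ g^{-1}})$ is a coupling of $\Theta(\bM)$
and $\Theta(\bM')$ concentrated on $\equiv_2$.

Conversely, suppose that $\Theta(\bM)\equiv_3\Theta(\bM')$.
Lemma~\ref{lem:coupling}(\ref{c:max}) gives a coupling concentrated on
$\equiv_2$. Almost every pair for this coupling has the form
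$(\mu_{\bM,\ell},\mu_{\bM',\ell'})$ with $\ell$ and $\ell'$ injective. So
$\bM\approx\bM'$ by Lemma~\ref{lem:code}.
\end{proof}

\section{Random expansions}\label{sec:upper}

Fix a uniform NLMP $\mathbb{S}$. We unfold each state into a coloring of one
fixed tree, whose levels alternate between choice and chance.

Let $\Omega\defi[0,1]^2$ with Lebesgue measure $\lambda$, and give $I$ the
counting measure. Define $\sigma$-finite measure spaces by
\[
  P_0\defi\{\varnothing\},\qquad P_{2k+1}\defi P_{2k}\times I,\qquad
  P_{2k+2}\defi P_{2k+1}\times\Omega .
\]
The group $\Aut(P_n)$ of measure-preserving automorphisms, modulo null sets, is
Polish in the weak topology. For Polish $C$, it acts continuously on the Polish
space $L^0(P_n,C)$ of measurable maps, with the topology of local convergence
in measure.

Call a finite or infinite sequence of automorphisms $g_n\in\Aut(P_n)$
\emph{coherent} if $\mathrm{pr}\circ g_{n+1}=g_n\circ\mathrm{pr}$ almost
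everywhere, where $\mathrm{pr}:P_{n+1}\to P_n$ is the projection. Equivalently,
the continuous map $f\mapsto f\circ\mathrm{pr}$ between the spaces
$L^0(\cdot,\mathbb{R})$ intertwines $g_n$ and $g_{n+1}$. Hence the infinite
coherent sequences form a closed subgroup $G$ of $\prod_n\Aut(P_n)$.

Choose Borel maps $N_i:S\times\Omega\to S$, which ignore the second coordinate
of $\Omega$, such that $N_i(s,\cdot)$ sends $\lambda$ to $\kappa_i(s)$.

\begin{definition}
For $s\in S$, define $u_s$ on the even levels and $C_s$ on the odd levels by
\[
  u_s(\varnothing)\defi s,\qquad u_s(p,i,\omega)\defi N_i(u_s(p),\omega),\qquad
  C_s(p,i)\defi c_i(u_s(p)).
\]
We call $C_s$ the \emph{random expansion} at $s$.
\end{definition}

The map $s\mapsto C_s$ is Borel, with values in the Polish $G$-space
$\prod_kL^0(P_{2k+1},L\times[-1,1])$.

\begin{lemma}\label{lem:sound}
If $C_s=C_t\circ g$ for some $g\in G$, then $s\sim t$.
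\end{lemma}
\begin{proof}
Choose Borel representatives of the form $g_{n+1}(p,z)=(g_n(p),\gamma_p(z))$.
Since $g_n$ and $g_{n+1}$ are automorphisms, $\gamma_p$ preserves the measure
of the fiber for almost every $p$. When the fiber is $I$, this says that
$\gamma_p$ is a permutation.

Call a node $p$ \emph{correct} if $\gamma_p$ preserves the measure and, in case
its level is odd, $C_s(p)=C_t(g(p))$. Call it \emph{good} if it is correct and
so are almost all of its extensions to each higher level. The root is good. By
Fubini's theorem, almost every immediate successor of a good node is good; when
the fiber is $I$, all of them are.

Let $E$ be the equivalence relation generated by the pairs
$(u_s(p),u_t(g(p)))$, for $p$ good of even level. For such $p$, and for
$i\in I$ and $Q\in\Sigma(E)$,
\begin{align*}
  \kappa_i(u_s(p))(Q)
  &=\lambda\{\omega\mid u_s(p,i,\omega)\in Q\}\\
  &=\lambda\{\omega\mid u_t(g(p),\gamma_p(i),\gamma_{(p,i)}(\omega))\in Q\}
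   =\kappa_{\gamma_p(i)}(u_t(g(p)))(Q).
\end{align*}
So $\gamma_p$ witnesses \eqref{eq:perm} for this pair. Hence
$E\subseteq\Gamma(E)$, and $E$ is a bisimulation relating $s$ to $t$.
\end{proof}

For the converse we use Rokhlin's theorem \cite{Ro}: if a measure-preserving
map $Z\to B$ of standard probability spaces has nonatomic conditional measures,
then it is isomorphic over $B$ to the projection $B\times[0,1]\to B$. By
partitioning $B$, this extends to the case where $B$ is $\sigma$-finite.

\begin{lemma}\label{lem:extend}
Let $E$ be an analytic equivalence relation, and let $g\in\Aut(P_{2k})$ satisfy
$u_s(p)\mathrel{\Gamma(E)}u_t(g(p))$ almost everywhere. Then $g$ extends
coherently to $g'\in\Aut(P_{2k+1})$ and $g''\in\Aut(P_{2k+2})$ such that,
almost everywhere, $C_s=C_t\circ g'$ and $u_s(p)\mathrel{E}u_t(g''(p))$.
\end{lemma}
\begin{proof}
For almost every $p$ there is a permutation $\sigma_p$ witnessing
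\eqref{eq:perm} for $u_s(p)$ and $u_t(g(p))$. By Lemma~\ref{lem:coupling},
there are also couplings $\pi_{(p,i)}$ of $\kappa_i(u_s(p))$ and
$\kappa_{\sigma_p(i)}(u_t(g(p)))$ concentrated on $E$. These requirements are
analytic, so by the Jankov--von Neumann theorem the choices can be made Borel
off a null set. Put $g'(p,i)\defi(g(p),\sigma_p(i))$.

Give $Z\defi P_{2k+1}\times(S\times S)\times[0,1]$ the measure
$\int\delta_q\times\pi_q\times\mathrm{Leb}\,dq$. The maps
\[
  (q,\omega)\mapsto(q,u_s(q,\omega))\quad\text{on }P_{2k+2},\qquad
  (q,x,y,r)\mapsto(q,x)\quad\text{on }Z
\]
have the same $\sigma$-finite image measure. Both have nonatomic conditional
measures, because both ignore a coordinate in $[0,1]$. By Rokhlin's theorem,
some isomorphism $h:P_{2k+2}\to Z$ carries the first map to the second.
Likewise, some isomorphism $h':P_{2k+2}\to Z$ carries
$(q,\omega)\mapsto(q,u_t(q,\omega))$ to $(q,x,y,r)\mapsto(g'(q),y)$. Since
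$x\mathrel{E}y$ almost everywhere on $Z$, the map $g''\defi(h')^{-1}\circ h$ is
as required.
\end{proof}

\begin{theorem}\label{thm:upper}
$s\sim t$ if and only if $C_s$ and $C_t$ lie in the same $G$-orbit. Thus
bisimilarity on a uniform NLMP is Borel reducible to an orbit equivalence
relation.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:sound}. For the other, let
${\sim_0}\defi S\times S$ and ${\sim_{\alpha+1}}\defi\Gamma(\sim_\alpha)$, and
take intersections at limits. For $\alpha<\omega_1$ these are equivalence
relations containing $\sim$, and they are analytic by
Lemma~\ref{lem:coupling}(\ref{c:an}).

Suppose that $s\sim t$. Consider the tree of coherent sequences
$(g_0,\dots,g_{2k})$ such that $C_s=C_t\circ g_n$ for all odd $n<2k$. It is a
standard Borel space, and its extension relation is Borel. If it had no
infinite branch, its rank would be countable, by the boundedness theorem for
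analytic well-founded relations \cite[31.1]{Ke}. But Lemma~\ref{lem:extend}
shows, by induction on $\alpha<\omega_1$, that a node with
$u_s(p)\sim_\alpha u_t(g_{2k}(p))$ almost everywhere has rank at least
$\alpha$. The root satisfies this for every $\alpha$. So there is an infinite
branch, that is, some $g\in G$ with $C_s=C_t\circ g$.
\end{proof}

Together with Theorem~\ref{thm:hard}, this gives:

\begin{corollary}\label{cor:complete}
Bisimilarity on $\mathbb{U}$ is a complete orbit equivalence relation, and
bisimilarity on every uniform NLMP is Borel reducible to it. \qed
\end{corollary}

\section{Processes of rank two}\label{sec:two}

Let $X\defi(\mathbb{R}/\mathbb{Z})^\N$. The Banach space $c_0$ acts on $X$ by
translation, and we denote the orbit equivalence relation by $E_{c_0}$. All
orbits are dense and meager, and every invariant set with the Baire property is
meager or comeager.

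We show that $E_{c_0}$ does not reduce to bisimilarity at rank two. The closest
result that we know is Wang's theorem \cite{Wa} that equality modulo $c_0$ does
not reduce to mutual absolute continuity of measures. That relation is Borel,
whereas ours lies above isomorphism of countable graphs.

\subsection{Pseudometrics on random countable sets}

Let $y\mathrel{F_n}y'$ mean that $y\equiv_1y'$ and $y\rest n=y'\rest n$. For
$\mu,\nu\in\Prob(Y)$, put
\[
  \rho_n(\mu,\nu)\defi\|\mu-\nu\|_{F_n}+
  \begin{cases}0&\text{if }\mu\equiv_2\nu,\\ 1&\text{otherwise.}\end{cases}
\]
Call a bounded pseudometric $\rho$ on a Polish space \emph{Hilbertian} if the
relations $\rho(x,y)<r$ are analytic for $r\leq1$, and
$\rho(x,y)=\|\xi(x)-\xi(y)\|^2$ for some map $\xi$ into a real Hilbert space,
which need not be separable.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item $\rho_n$ is Hilbertian.
\item Each $\equiv_2$-class is $\rho_n$-separable.
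\item\label{r:couple} If $\rho_n(\mu,\nu)<r\leq1$, then $\mu$ and $\nu$ have a
  coupling $\pi$ that is concentrated on $\equiv_1$ and satisfies
  $\pi(F_n)>1-r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Analyticity follows from Lemma~\ref{lem:coupling}(\ref{c:an}). On any
finite set of measures, $2\|\mu-\nu\|_{F_n}$ is the $L^1$ distance between the
densities of their restrictions to $\Sigma(F_n)$ with respect to a dominating
measure. The second summand of $\rho_n$ is also an $L^1$ distance. An $L^1$
distance between nonnegative functions is the squared $L^2$ distance between
the indicators of the regions under their graphs. So $\rho_n$ is conditionally
negative definite, and Schoenberg's theorem provides $\xi$.

(2) Fix $\mu$. For $\bar\imath\in\N^n$, let $\theta_{\bar\imath}(y)$ be $y$
preceded by $y(i_0),\dots,y(i_{n-1})$. Let $\mu^*$ be a convex combination,
with positive coefficients, of all the measures $(\theta_{\bar\imath})_*\mu$.
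If $y'\equiv_1y$, then $y'\mathrel{F_n}\theta_{\bar\imath}(y)$ for some
$\bar\imath$. Using a coupling, it follows that every $\nu\equiv_2\mu$ vanishes
on the $\mu^*$-null sets of $\Sigma(F_n)$. So the restrictions of all such
$\nu$ to $\Sigma(F_n)$ have densities in the separable space $L^1(\mu^*)$.

(3) By Lemma~\ref{lem:coupling}(\ref{c:sup}), some coupling gives mass greater
than $1-r$ to $F_n$. Keep its restriction to $F_n$. What remains of $\mu$ and
$\nu$ agrees on $\Sigma(\equiv_1)$, so it can be coupled on $\equiv_1$.
\end{proof}

\subsection{\texorpdfstring{The $c_0$ obstruction}{The c0 obstruction}}

Given a pseudometric $\rho$ on $X$, say that $x\in X$ is \emph{$\eps$-spread}
if it has an open neighborhood $W$ such that, for every nonempty open
$W'\subseteq W$, the set
\[
  \{h\in c_0\mid x+h\in W',\ \rho(x,x+h)<\eps\}
\]
is nonmeager in $c_0$. The use of interlaced tuples and iterated weak limits in
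the next proof is Kalton's \cite{Ka}.

\begin{lemma}\label{lem:spread}
Let $\rho$ be a Hilbertian pseudometric on $X$ for which every orbit is
separable, and let $0<\eps\leq1$. Then comeager many points are $\eps$-spread.
\end{lemma}
\begin{proof}
Let $\eta\defi\eps/17$. For $k\geq1$, let $D_k$ be the set of $x$ such that
$\rho(x,x+h)<\eta$ for comeager many $h$ in the ball $\|h\|<2/k$ of $c_0$.
Category quantifiers preserve analyticity \cite[29.22]{Ke}, so the sets $D_k$
and the set of $\eps$-spread points are analytic. Intersecting two balls, we
get
\begin{equation}\label{eq:close}
  z,\,z+g\in D_k,\ g\in c_0,\ \|g\|\leq1/k\implies\rho(z,z+g)<2\eta .
\end{equation}

We first check that $\bigcup_kD_k$ is comeager. Fix $x$. By separability, $c_0$
is covered by countably many analytic sets of the form
$\{h\mid\rho(x+h,x+h_j)<\eta/2\}$. Comeager many $g$ belong to one of these
sets that is comeager in a ball around $g$, and then $x+g\in\bigcup_kD_k$. As
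this holds for all $x$, the Kuratowski--Ulam theorem shows that some translate
of $\bigcup_kD_k$ is comeager, which suffices.

Suppose that the lemma fails. Then for some $k$, the set $D$ of points of $D_k$
that are not $\eps$-spread is comeager in a nonempty open set $O$. Choose a
nonempty open $O_0\subseteq X$ and a basic neighborhood $V$ of $0$ in
$(-1,1)^\N$, a product of symmetric intervals, with $O_0+V\subseteq O$. For
$v\in V$ and $\bar n=(n_1<\dots<n_k)$, let
\[
  v_{\bar n}\defi\frac1k\sum_{j=1}^k v\cdot\chi_{[0,n_j)}\ \in\ V\cap c_0 .
\]
For each $v$, comeager many $x\in O_0$ satisfy $x+v_{\bar n}\in D$ for all
$\bar n$. By Kuratowski--Ulam, we can fix $x\in O_0$ such that
\[
  V'\defi\{v\in V\mid\forall\bar n\ \ x+v_{\bar n}\in D\}
\]
is comeager in $V$. Let $\xi$ witness that $\rho$ is Hilbertian. The closed
linear span $H$ of $\xi[x+c_0]$ is separable. Let $(\zeta_i)$ be dense in $H$,
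and put
\[
  B_i\defi\{z\in D\cap(x+c_0)\mid\|\xi(z)-\zeta_i\|<2\sqrt\eta\}.
\]

We claim that for each $v\in V'$, the point $x+v$ lies in the closure in $X$ of
some $B_i$. Write $\xi_{\bar n}\defi\xi(x+v_{\bar n})$; these vectors are
bounded. Taking all limits along a fixed nonprincipal ultrafilter, let
\[
  \zeta\defi\text{weak-}\lim_{n_1}\cdots\lim_{n_k}\xi_{\bar n}\in H,\qquad
  b\defi\lim_{n_1}\cdots\lim_{n_k}\|\xi_{\bar n}-\zeta\|^2 .
\]
If $n_1<m_1<n_2<\dots<n_k<m_k$, then $\|v_{\bar n}-v_{\bar m}\|\leq1/k$. So
\eqref{eq:close} gives
\[
  \|\xi_{\bar n}-\zeta\|^2+\|\xi_{\bar m}-\zeta\|^2
  -2\langle\xi_{\bar n}-\zeta,\xi_{\bar m}-\zeta\rangle<2\eta .
\]
Apply $\lim_{n_1}\lim_{m_1}\cdots\lim_{n_k}\lim_{m_k}$. The inner product tends
to $0$, since it is weakly continuous in each variable separately. Hence
$b\leq\eta$. If $\|\zeta-\zeta_i\|<\sqrt\eta/2$, it follows that
$x+v_{\bar n}\in B_i$ for tuples with arbitrarily large $n_1$. As $v_{\bar n}$
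agrees with $v$ below $n_1$, the claim is proved.

The map $v\mapsto x+v$ from $V$ to $X$ is continuous and open. By the claim and
Baire's theorem, some $B_i$ is dense in a nonempty open set $W$. Its
$\rho$-diameter is at most $16\eta$. Take $z\in B_i\cap W$. Given a nonempty
open $W'\subseteq W$, take $z'\in B_i\cap W'$. Since $z'\in D_k$, comeager many
small $h$ satisfy $z'+h\in W'$ and $\rho(z,z'+h)<17\eta=\eps$. As $z'$ is in
the orbit of $z$, this shows that $z$ is $\eps$-spread, contradicting $z\in D$.
\end{proof}

We now use a back-and-forth construction, modeled on the proof of Hjorth's
turbulence theorem \cite{Hj}.

\begin{lemma}\label{lem:countable}
Let $x\mapsto\mu_x$ be a Borel map from $X$ to $\Prob(Y)$ that sends each orbit
into countably many $\equiv_2$-classes. Then it sends a comeager set into
countably many $\equiv_2$-classes.
\end{lemma}
\begin{proof}
Write $\rho_n(x,z)\defi\rho_n(\mu_x,\mu_z)$. By Lemma~\ref{lem:rho}, these
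pseudometrics satisfy the hypotheses of Lemma~\ref{lem:spread}. Let $C_0$ be a
dense $G_\delta$ set on which $x\mapsto\mu_x$ is weakly continuous and whose
points are $2^{-k}$-spread for $\rho_n$, for all $k$ and $n$. Let $C$ be the
set of $x\in C_0$ such that $x+h\in C_0$ for comeager many $h$. The last
condition is invariant, and $C$ is comeager by Kuratowski--Ulam. Therefore:
\begin{itemize}
\item[$(*)$] For all $n$ and $k$, each $x\in C$ has arbitrarily small open
  neighborhoods in which $\{z\in C\mid\rho_n(x,z)<2^{-k}\}$ is dense.
\end{itemize}

It suffices to show that the class of $\mu_x$ is locally constant on $C$. Let
$z_0\in C$ and $n_0\defi0$. Take a neighborhood $W_0$ of $z_0$ as in $(*)$ for
$n=k=0$, and let $z_1\in C\cap W_0$. Fix a metric for the weak topology of
$\Prob(Y)$. We construct points $z_k\in C$, integers $n_0<n_1<\cdots$, open
sets $W_k$ containing $z_k$ and $z_{k+1}$, and random sequences $y_k$ with laws
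$\mu_{z_k}$, such that:
\begin{enumerate}
\item[(a)] $y_{k+2}\equiv_1y_k$ almost surely, and
  $y_{k+2}\rest n_k=y_k\rest n_k$ with probability at least $1-2^{-k}$;
\item[(b)] with probability at least $1-2^{-k}$, the first $k$ terms of
  $y_{k\bmod2}$ occur in $y_k\rest n_k$;
\item[(c)] for $k\geq1$, $\mu_{z_k}$ and $\mu_{z_{k+1}}$ are at distance at
  most $2^{-k}$.
\end{enumerate}

Start with independent $y_0$ and $y_1$. Suppose that $k\geq1$ and that
$z_k\in W_{k-1}$ and $y_k$ are given. Since $y_k\equiv_1y_{k\bmod2}$ almost
surely, (b) holds for a large enough $n_k$. Choose a neighborhood $W_k$ of
$z_k$ as in $(*)$ for $n_k$ and $k$, so small that (c) holds for any choice of
$z_{k+1}$ in $C\cap W_k$. By the choice of $W_{k-1}$, there is
$z_{k+1}\in C\cap W_{k-1}\cap W_k$ with
$\rho_{n_{k-1}}(z_{k-1},z_{k+1})<2^{-(k-1)}$. Draw $y_{k+1}$ conditionally on
$y_{k-1}$, according to the coupling from Lemma~\ref{lem:rho}(\ref{r:couple}).
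This gives (a) for $k-1$.

By (a) and Borel--Cantelli, almost surely the sequence $(y_{2k})_k$ has a limit
that extends $y_{2k}\rest n_{2k}$ for all large $k$. Every term of the limit is
a term of $y_0$, and by (b) every term of $y_0$ occurs in the limit. So the
measures $\mu_{z_{2k}}$ converge weakly to a measure that is
$\equiv_2$-equivalent to $\mu_{z_0}$. Likewise, the $\mu_{z_{2k+1}}$ converge
to one that is equivalent to $\mu_{z_1}$. By (c) the two limits coincide.
\end{proof}

\begin{theorem}\label{thm:two}
\begin{enumerate}
\item For every uniform NLMP, $E_{c_0}\not\leq_B{\sim}\rest S^{\leq2}$.
\item Isomorphism of countable graphs is Borel reducible to $\equiv_2$, and
  $\equiv_2$ is not classifiable by countable structures.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) All states of rank $0$ are bisimilar. So two states in $S^{\leq1}$ are
bisimilar if and only if they have the same set of colors
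$\{c_i(s)\mid i\in I\}$. Hence there is a Borel map $e:S\to Y$ that reduces
${\sim}\rest S^{\leq1}$ to $\equiv_1$. Adding one tagged element to a countable
set gives a Borel reduction $f$ of the product of equality of colors with
$\equiv_1$ to $\equiv_1$. Put
\[
  \mu^i_s\defi f_*\bigl(\delta_{c_i(s)}\times e_*\kappa_i(s)\bigr).
\]
By \eqref{eq:perm} and Lemma~\ref{lem:coupling}(\ref{c:red}), two states in
$S^{\leq2}$ are bisimilar if and only if they have the same set
$\mathcal{C}(s)$ of $\equiv_2$-classes of the measures $\mu^i_s$.

Let $\varphi:X\to S^{\leq2}$ be a Borel map that sends $E_{c_0}$-equivalent
points to bisimilar states. Lemma~\ref{lem:countable} applies to each map
$x\mapsto\mu^i_{\varphi(x)}$. So, on a comeager set, $\mathcal{C}(\varphi(x))$
is contained in a fixed countable set of classes. For each class in that set,
the set of $x$ for which it belongs to $\mathcal{C}(\varphi(x))$ is analytic
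and invariant, hence meager or comeager. Thus $\mathcal{C}(\varphi(x))$ is
constant on a comeager set. Orbits are meager, so $\varphi$ is not a reduction.

(2) Regard a graph on $\N$ as a weighted structure with all weights $0$. Send
it to the law of an enumeration of the first part of \eqref{eq:code}, where the
$\ell_i$ are independent and uniform. An isomorphism gives a coupling on
$\equiv_1$ by permuting the names. Conversely, such a coupling gives injective
namings with equal diagrams, and hence an isomorphism.

Next, let $M$ have weights $w(i)=1/(i+1)$ and no other relations, and fix an
injective $\ell$. By Lemma~\ref{lem:code}, $O\mapsto\mu_{(M,O),\ell}$ reduces
the relation $\sum_{i\in O\sd O'}1/(i+1)<\infty$ to $\equiv_2$. That relation
is induced by a turbulent action, so it is not classifiable by countable
structures \cite{Hj}.
\end{proof}

\section{Discrete and non-uniform processes}\label{sec:discrete}

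We use the following result \cite[Thm.~1.2]{MST}: if a labelled transition
system over a standard Borel space has countably many labels, and its successor
sets are countable and enumerated by Borel functions, then its ordinary
bisimilarity is classifiable by countable structures.

\begin{theorem}\label{thm:discrete}
If all transitions of a uniform NLMP are countably supported, then its
bisimilarity is classifiable by countable structures.
\end{theorem}
\begin{proof}
Consider the transition system on the disjoint union of $S$, $\Delta(S)$, and
the space of finite subsets of $S$, with the following transitions:
\begin{itemize}
\item $s\xrightarrow{a}\mu$ if $\mu\in\mathsf{T}_a(s)$;
\item $\mu\xrightarrow{q}F$, for rational $q\geq0$, if $F$ consists of atoms of
  $\mu$ and $\mu(F)>q$;
\item $F\xrightarrow{\ni}s$ if $s\in F$.
\end{itemize}
These relations are Borel with countable sections, so the quoted result
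applies. It remains to see that bisimilarity in this system restricts to $\sim$
on $S$.

Let $E$ be an equivalence relation on $S$, and let $[F]_E$ denote the
saturation of $F$. Countably supported measures $\mu$ and $\nu$ give the same
mass to every $E$-class if and only if
\begin{equation}\label{eq:finite}
  \{[F]_E\mid\mu\xrightarrow{q}F\}=\{[F]_E\mid\nu\xrightarrow{q}F\}
  \qquad\text{for all }q.
\end{equation}
Indeed, suppose that the masses agree and $\mu\xrightarrow{q}F$. Each class
meeting $F$ contains an atom of $\nu$, and $\nu([F]_E)>q$. So finitely many
atoms of $\nu$ meet exactly these classes and have mass greater than $q$. For
the converse, apply \eqref{eq:finite} to subsets of a single class.

If $E$ is the restriction to $S$ of bisimilarity in the new system, then
matching transitions satisfy \eqref{eq:finite}. So they are $\bar E$-related,
and $E\subseteq{\sim}$. Now let $E\defi{\sim}$. Its classes are Borel by
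Theorem~\ref{thm:upper}, since orbits are Borel. Hence $\bar E$-related
countably supported measures satisfy \eqref{eq:finite}. These pairs of
measures, together with $E$ and the pairs of finite sets with equal
saturations, form a bisimulation of the new system.
\end{proof}

It is also asked in \cite[Sect.~6]{MST} whether bisimilarity is analytic on
every NLMP, and whether there is a measurable transition system that is not
uniform. One example settles both questions, and it shows that uniformity
cannot be dropped from Theorems~\ref{thm:upper} and~\ref{thm:discrete}.

\begin{example}
Let $(r_\alpha)_{\alpha<\omega_1}$ be a sequence in $2^\N$ that is strictly
increasing for Turing reducibility $\leq_T$. Put $x^+\defi r_{\alpha+1}$ if
$x=r_\alpha$, and $x^+\defi x$ for all other $x$. On $2^\N\times\{0,1\}$,
consider the Dirac transitions
\[
  (y,0)\xrightarrow{y(0)}(\text{shift of }y,0),\qquad
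  (x,1)\xrightarrow{\star}(y,0)\quad\text{for all }y\leq_Tx^+ .
\]
For Borel $B$, the set $\{x\mid\exists y\in B\ y\leq_Tx^+\}$ differs from the
Borel set $\{x\mid\exists y\in B\ y\leq_Tx\}$ in at most one point. So this is
an NLMP with countable menus, and its bisimilarity is the ordinary one
\cite[Prop.~12]{ST}.

The states $(y,0)$ are pairwise non-bisimilar. Hence $(x,1)\sim(z,1)$ if and
only if $x^+$ and $z^+$ have the same Turing degree. It follows that
\[
  \{x\mid\exists z\ (x<_Tz\text{ and }(x,1)\sim(z,1))\}
  =\{r_\alpha\mid\alpha<\omega_1\}.
\]
If $\sim$ were analytic, the restriction of $<_T$ to this set would be an
analytic well-order of type $\omega_1$, contradicting \cite[31.1]{Ke}. So
$\sim$ is not analytic, and the process is not uniform.
\end{example}

\section{Conclusion}\label{sec:conclusion}

For uniform NLMPs, the greatest complexity of bisimilarity is that of equality
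of countable sets of reals at rank one. At rank two it lies strictly between
graph isomorphism and the complete orbit equivalence relation. From rank three
on, and for non-terminating processes, it is the complete orbit equivalence
relation. In particular, any Borel assignment of complete invariants to the
behaviors of three-step processes also classifies Polish metric spaces up to
isometry and separable C*-algebras up to isomorphism.

Several questions remain. We do not know whether a nondeterministic first step
adds complexity at rank two, that is, whether equality of countable sets of
$\equiv_2$-classes reduces to $\equiv_2$. The coding in
Section~\ref{sec:three} uses uncountably many mutually singular measures, and
it would be interesting to locate bisimilarity for processes whose transitions
have densities with respect to one measure. Finally, we have only treated state
bisimilarity, and the same classification problem can be posed for the event
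bisimilarity of \cite{DSW}.

\end{document}
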